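\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{{\rm d}}
\newcommand{\nn}{\mathbf n}
\newcommand{\HH}{\mathcal H}
\newcommand{\Se}{S_{\rm ext}}
\newcommand{\oS}{\overline S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[Maximal graphs and staticity of black holes]{Maximal graphs on black hole exteriors and the staticity theorem for degenerate horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stationary, asymptotically flat black hole with non-rotating horizon and no magnetic charge is static, whether or not the horizon is degenerate. The result holds for the Einstein--Maxwell--scalar equations, in every dimension $n+1\geq 4$ and for any number of horizon components. It is obtained from an exterior Dirichlet problem for maximal graphs, by letting the boundary slide to the past along the horizon. As a consequence, the Kerr--Newman uniqueness theorem for analytic, $I^+$-regular black holes with connected horizon holds with no condition on surface gravity or rotation.
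\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Maximal spacelike hypersurfaces are a basic tool in general relativity, and one of their main applications is the classification of stationary black holes (cf.\ the survey \cite{CCH}). If the stationary Killing field is null on the event horizon, the black hole is called non-rotating. In that case the uniqueness theorems can be applied only after showing that the exterior region is static. Sudarsky and Wald \cite{SW92,SW93} proved this by an integral identity on a maximal hypersurface ending at the bifurcation surface of the horizon; see \cite{Ro05} for higher dimensions. The hypersurface was constructed by Chru\'sciel and Wald \cite{CW94}, and the bifurcation surface is provided by \cite{RW96} when the surface gravity does not vanish (see also \cite{CC08}).

A degenerate horizon has no bifurcation surface. For lack of a suitable maximal hypersurface, the staticity problem has remained open in this case; we refer to the introduction of \cite{CN10} and to \cite[\S\S 3 and 7]{CCH}. This is why the Kerr--Newman uniqueness theorem is stated in \cite{CCH} for horizons which are either non-degenerate or rotating. The missing case is not empty, since it contains the extreme Reissner--Nordstr\"om and the Majumdar--Papapetrou solutions.

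The Dirichlet problem for the mean curvature operator on bounded domains was solved in \cite{BS82} in the Minkowski spacetime and in \cite{Ge83,Ba84,Ba88} in curved ones. For asymptotically flat maximal hypersurfaces we refer to \cite{Ba84,BCO90} and to the recent paper \cite{Cog26}. Bartolo, Caponio and Pomponio \cite{BCP} treated the complement in $\R^n$ of finitely many bounded domains, with solutions vanishing at infinity. Two facts drive their proof. The renormalized area controls the $L^2$-norm of the gradient, which is coercive when $n\geq3$. Moreover, the solution could fail to be spacelike only along a light ray, and an unbounded ray does not fit in a graph of bounded height.

We carry this scheme over to the exterior of a black hole, with the horizon components in place of the removed domains. We prescribe the height $-s$ on the horizon and let $s\to+\infty$. As the horizon can be crossed in one direction only, the boundary term in the energy estimate has a sign, and coercivity gives a height bound independent of $s$ (Lemma~\ref{height}). A future-directed light ray in the limit graph could then neither escape to infinity nor reach the horizon, where the height is $-\infty$. We use this observation in a quantitative form (Lemma~\ref{limit}), by means of Bartnik's gradient estimate. Finally, we evaluate the Sudarsky--Wald identity \emph{before} passing to the limit. Its horizon term is quadratic in the lapse (Lemma~\ref{identity}), and it tends to zero because a spacelike hypersurface close to the horizon has little area (Lemma~\ref{flux}). Thus no information on the near-horizon geometry is needed.

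We use the signature $(-,+,\dots,+)$. We write $\psi=O_\infty(r^{a})$ if the derivatives of $\psi$ of order $k$ are $O(r^{a-k})$, for all $k\geq0$.

\begin{ass}\label{ass}
Let $\oS$ be a connected, oriented manifold of dimension $n\geq3$, with interior $S$ and compact, non-empty boundary $\partial S$. The complement of a compact subset of $\oS$ is identified with $\{x\in\R^n: r=|x|>R_0\}$. Let $g$ be a Lorentzian metric on $M=\R\times\oS$, smooth up to the boundary, for which $X=\partial_t$ is a Killing field. Setting $D=\R\times S$ and $\HH=\R\times\partial S$, we require that:
\begin{enumerate}[label=(\alph*)]
\item $Z:=-\nabla t$ is timelike (it defines the time orientation);
\item $g_{ab}-\eta_{ab}=O_\infty(r^{-\alpha})$ for some $\alpha>\frac{n-2}2$, where $\eta$ is the Minkowski metric;
\item $\HH$ is a null hypersurface, along which $Z$ points out of $M$;
\item for all $R>R_0$, each point of $D$ is in the chronological past and in the chronological future of $\R\times\{r>R\}$.
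\end{enumerate}
\end{ass}

So $D$ is the domain of outer communications and $\HH$ is the future event horizon. This is the form that the structure theorem of \cite{CC08} gives to an $I^+$-regular black hole. Notice that $X$ may be spacelike somewhere in $D$, i.e., ergoregions are allowed.

\begin{dfn}
The horizon is \emph{non-rotating} if $g(X,X)=0$ on $\HH$. Then $\nabla_XX=\kappa X$ on $\HH$, and a component is \emph{degenerate} if the surface gravity $\kappa$ vanishes on it.

A $C^1$ function $u$ on a domain of $\oS$ is \emph{spacelike} if $-\nabla(t-u)$ is timelike and future-directed. If $u$ is also $C^2$, we denote by $H(u)$ the mean curvature of the graph $t=u(x)$.
\end{dfn}

By adding to $t$ a function of $x$, we can and do arrange that $H(0)=0$ for large $r$ (Lemma~\ref{gauge}). For $s\geq0$ we study the problem
\begin{equation}\label{P}
\begin{cases}
H(u)=0&\text{in }S,\\
u=-s&\text{on }\partial S,\\
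\displaystyle\lim_{r\to+\infty}u=0.
\end{cases}
\end{equation}
The field equations enter only through the following hypothesis.
\begin{enumerate}[label=(E),ref=E]
\item\label{E} There are a map $\Phi$ from $M$ to a Riemannian manifold with metric $G$, a bounded function $f>0$, a function $V$ and an exact $2$-form $F$, all smooth and invariant under the flow of $X$, such that $F_{ab}=O(r^{-1-\alpha})$ and
\[
\Ric_{ab}=(\Phi^*G)_{ab}+2fF_{ac}F_b{}^c+Vg_{ab},\qquad \nabla_a(fF^{ab})=0 .
\]
\end{enumerate}
This covers the vacuum, Einstein--Maxwell and Einstein--Maxwell--dilaton equations, as well as scalar fields with an arbitrary potential. The exactness of $F$ expresses the absence of magnetic charges.

Our main result is the following.

\begin{thm}\label{main}
Let $(M,g)$ satisfy Assumption~\ref{ass} and have a non-rotating horizon.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $s\geq0$, problem \eqref{P} has a unique spacelike solution $u_s\in C^\infty(\oS)$. As $s\to+\infty$, $u_s$ converges in $C^\infty_{\rm loc}(S)$ to a spacelike function $u_\infty$ with $H(u_\infty)=0$, which tends to $-\infty$ at $\partial S$ and to $0$ at infinity.
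\item If \eqref{E} holds, then $D$ is static. More precisely, $X$ is timelike on $D$ and, with $\tau=t-u_\infty$,
\[
g=-N^2\de\tau^2+\gamma,\qquad F=\de\tau\wedge i_XF\qquad\text{on }D,
\]
where $N$ is a positive function and $\gamma$ is a Riemannian metric on $S$.
\end{enumerate}
\end{thm}

\begin{rmk}
Some comments on Theorem~\ref{main} are in order.
\begin{itemize}
\item[(1)] Degenerate and non-degenerate components may be present together. We use neither analyticity, nor axial symmetry, nor the positive mass theorem. Part (i) needs no energy condition.
\item[(2)] The exactness of $F$ cannot be dropped: the dyonic Kaluza--Klein black holes of \cite{Ra95} include non-static solutions of the Einstein--Maxwell--dilaton equations with a degenerate, non-rotating horizon. Nor can a Chern--Simons term be allowed in the Maxwell equation \cite{GMT99}.
\item[(3)] Two special cases can also be approached through mass formulas. In vacuum, if all the components are degenerate, the Komar mass is zero. For a connected degenerate horizon in four-dimensional Einstein--Maxwell theory, a formula of Heusler \cite{He97} equates mass and charge, which leads to the equality case studied in \cite{CRT06}. These arguments depend on the particular theory. We know of no earlier staticity theorem for general horizons with degenerate components.
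\end{itemize}
\end{rmk}

Recall from \cite{CC08} that a stationary, asymptotically flat spacetime is \emph{$I^+$-regular} if the Killing field is complete and the domain of outer communications is globally hyperbolic and contains a connected, acausal, spacelike hypersurface of the following kind: its closure is a topological manifold with boundary, compact up to finitely many asymptotically flat ends, whose boundary lies in the future horizon and meets each generator once. We understand asymptotic flatness as the decay of $g$ and $F$ required above, and stationarity includes the invariance of $F$.

\begin{cor}\label{nohair}
Consider a four-dimensional, stationary, asymptotically flat, $I^+$-regular solution of the Einstein--Maxwell equations, with non-empty future horizon $\HH$ and domain of outer communications $D$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\HH$ be non-rotating. If $\HH$ is connected, then $D$ is a Reissner--Nordstr\"om exterior. If $\HH$ is disconnected and the electric and magnetic charges $(Q_i,P_i)\in\R^2$ of its components lie on one line through the origin, then $D$ is a Majumdar--Papapetrou exterior.
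\item If the solution is analytic and $\HH$ is connected, then $D$ is a Kerr--Newman exterior.
\end{enumerate}
\end{cor}

Part (ii) completes the no-hair theorem in the analytic, connected, $I^+$-regular class. Analyticity is needed only for rotating horizons, where we rely on the known results. We do not treat several non-rotating dyons with non-proportional charges, which are outside the scope of the Sudarsky--Wald argument in the non-degenerate case as well.

\section{Variational setting}\label{s2}

From now on Assumption~\ref{ass} holds and the horizon is non-rotating. Decreasing $\alpha$, we suppose that $\alpha<\frac{n-1}2$. Let $\pi\colon M\to\oS$ be the projection, and let $\de t\wedge\mu$ be the volume form of $g$, with $\mu$ a volume form on $\oS$. We set $S_R=\oS\setminus\{r>R\}$ and $S_\infty=\oS$.

A function $u$ is spacelike if and only if $\de u(x)$ belongs, for all $x$, to the open convex set
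\[
\mathcal C_x=\{p\in T^*_x\oS:\ -(\de t-p)^\sharp\text{ is timelike and future-directed}\}.
\]
This set contains $0$, and it is unbounded where $X$ is not timelike. For $p\in\mathcal C_x$ put
\[
N=\big(-g^{-1}(\de t-p,\de t-p)\big)^{-1/2},\qquad \nn=-N(\de t-p)^\sharp,\qquad A(p)=\pi_*\nn .
\]
When $p=\de u$, the vector $\nn$ is the future unit normal of the graph $\Sigma$ of $u$, and
\[
X=N\nn+\beta,\qquad N=-g(X,\nn),
\]
with $\beta$ tangent to $\Sigma$. We identify $\Sigma$ with its projection. We denote by $\gamma$ its metric, by ${\rm D}$ and $\Delta_\gamma$ the associated connection and Laplacian, and by $K(Y,W)=g(\nabla_Y\nn,W)$ its second fundamental form. Then $\mu=N\,{\rm vol}_\gamma$ and $A(\de u)=-\beta/N$.

The area of $\Sigma$ is $\int N^{-1}\de\mu$. A direct computation gives $A=-\partial_p(N^{-1})$ and
\begin{equation}\label{op}
H(u)=\dv_\mu A(\de u),\qquad \frac{\partial A^i}{\partial p_j}=N(g^{ij}+A^iA^j)=N\gamma^{ij}.
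\end{equation}
Hence $H$ is elliptic and does not involve $u$ itself. As $\mathcal C_x$ is convex, the comparison principle holds for spacelike functions.

Let $\rho\geq0$ be a defining function of $\partial S$. Since $X$ generates $\HH$ and $g(X,Z)=-1$, by (c) we have $\nabla\rho=c_*X$ on $\HH$, for a positive function $c_*$ on $\partial S$. Therefore
\begin{equation}\label{drho}
\de\rho(A(p))=-c_*N\qquad\text{on }\partial S.
\end{equation}
Suppose that $u$ is constant on $\partial S$, and let $e$ be the unit conormal pointing into $\Sigma$ there. The vector $X$ is null and normal to this boundary, so $\beta=\pm Ne$. As $\de\rho(X)=0$ and $\de\rho(\nn)<0<\de\rho(e)$, we get
\begin{equation}\label{beta}
\beta=Ne\qquad\text{on }\partial S.
\end{equation}
Let $\sigma$ be the area measure of the cuts $\{t\}\times\partial S$, which does not depend on $t$. By the divergence theorem,
\begin{equation}\label{green}
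\int_{S_R}\de\zeta(A(\de u))\,\de\mu+\int_{S_R}\zeta H(u)\,\de\mu=\int_{\partial S}\zeta N\,\de\sigma
\end{equation}
for $R<\infty$ and every Lipschitz function $\zeta$ vanishing on $\{r=R\}$.

The first lemma is standard (cf.\ \cite{BCO90}).

\begin{lem}\label{gauge}
There is a smooth function $\psi$ on $\oS$, vanishing near $\partial S$, such that Assumption~\ref{ass} holds with $t-\psi$ in place of $t$ and $H(\psi)=0$ for large $r$.
\end{lem}
\begin{proof}
Let $\Delta$ be the Euclidean Laplacian. For large $r$ and $|\de w|\leq\frac12$, by (b) and \eqref{op} we have $H(w)=H(0)+\Delta w+\mathcal Q(w)$, where $H(0)=O_\infty(r^{-1-\alpha})$ and
\begin{equation}\label{Q}
|\mathcal Q(w)|\leq C\big(r^{-\alpha}+|\de w|\big)\big(|\partial^2w|+r^{-1}|\de w|\big).
\end{equation}
Consider the weighted H\"older spaces $C^{2,1/2}_{1-\alpha}$ and $C^{0,1/2}_{-1-\alpha}$ on $\{r\geq R\}$. The weight $1-\alpha$ lies in $(0,1)$ if $n=3$ and in $(2-n,0)$ if $n\geq4$. So $\Delta$ has a bounded right inverse $\mathcal G$ between these spaces, whose norm is independent of $R$ by scaling. On a fixed ball of $C^{2,1/2}_{1-\alpha}$, the map $\mathcal Q$ has Lipschitz constant $O(R^{-\alpha})$. Thus, for large $R$, the map $w\mapsto-\mathcal G(H(0)+\mathcal Q(w))$ is a contraction of a suitable ball.

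Its fixed point satisfies $H(w)=0$, and $w=O_\infty(r^{1-\alpha})$ by the Schauder estimates. Take $\psi=\chi(r/R')w$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,+\infty)$. Then $\de\psi=O_\infty(r^{-\alpha})$, and $\psi$ is spacelike if $R'$ is large.
\end{proof}

We make this change of $t$ once and for all. We fix $R_1$ so large that, on $\Se=\{r\geq R_1\}$, we have $H(0)=0$, $g(X,X)\leq-\frac12$, $(g^{ij})\geq\frac12(\delta^{ij})$ and $\{|p|\leq\frac12\}\subset\mathcal C_x\subset\{|p|\leq2\}$. Since $N^2\geq-g(X,X)$, it follows from \eqref{op} that, for some $c>0$,
\begin{equation}\label{coerc}
p\big(A(p)-A(0)\big)\geq0\ \text{ on }\oS,\qquad p\big(A(p)-A(0)\big)\geq c|p|^2\ \text{ on }\Se .
\end{equation}

As in \cite{CW94}, stationarity bounds the oscillation of spacelike graphs.

\begin{lem}\label{osc}
There exist $T>0$ and $R_2>R_1$ such that every spacelike function $u$ on $S_R$, $R\geq R_2$, satisfies
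\begin{equation}\label{osc1}
\min_{\partial S}u-T\leq u\leq\min_{\{r=R_1\}}u+T\qquad\text{on }S_{R_1}.
\end{equation}
Moreover, on each compact subset of $S$, the spacelike functions defined on $\oS$ have uniformly bounded oscillation.
\end{lem}
\begin{proof}
Let $y\in S$ and $x\in\oS$. By (d), and since $X$ is timelike over the connected set $\Se$, a future-directed timelike curve joins $(0,y)$ to some point $(T,x)$. If $x\in\partial S$, we take an integral curve of $Z$ as its last arc. Chronology is an open relation, so all the pairs close to $(x,y)$ can be joined with the same $T$ and inside the same compact set. As $t-u$ increases along these curves, $u(x)\leq u(y)+T$.

By compactness, this holds uniformly for $x$ in a compact subset of $\oS$ and $y$ in a compact subset of $S$. This proves everything except the first inequality in \eqref{osc1} near $\partial S$. From such points the flow of $Z$ reaches $\HH$ in bounded time, and the same argument applies.
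\end{proof}

The next estimate is due to Bartnik \cite{Ba84,Ba88}. We include the proof of the version we need.

\begin{lem}\label{grad}
Let $w$ be a smooth, compactly supported spacelike function on $\oS$, let $\tau=t-w$ and let $\Lambda\geq0$. There exist $\lambda_0,\nu_0\geq1$ with the following properties. Let $u$ be smooth and spacelike on $S_R$, $R_1\leq R\leq\infty$, with $\|H(u)\|_{C^1}\leq\Lambda$, and set $\nu=\de\tau(\nn)$ on its graph $\Sigma$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\nu e^{\varphi(\tau)}$ has an interior local maximum at a point where $|\varphi'|\geq\lambda_0$ and $|\varphi''|\leq\varphi'^2/(2n)$, then $\nu\leq\nu_0$ at that point.
\item If $R<\infty$ and $u=w$ on $\partial S_R$, then $\nu\leq\nu_0\exp(\lambda_0\max|u-w|)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\nu$ is bounded below by a positive constant, and $|{\rm D}\tau|^2=\nu^2+g(\nabla\tau,\nabla\tau)$. Choose $\nu_0$ such that $\nu/2\leq|{\rm D}\tau|\leq\nu$ when $\nu>\nu_0$. At a point where $\nu>\nu_0$, take an orthonormal frame of $\Sigma$ with $e_1={\rm D}\tau/|{\rm D}\tau|$. In the Riemannian metric obtained from $g$ by reversing the sign along $\nabla\tau$, the vectors $\nn$ and $e_1$ have length $O(\nu)$, while $e_2,\dots,e_n$ have length one. The tensors $\nabla^2\tau$, $\nabla^3\tau$ and $\Ric$ are bounded in this metric.

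Using the Codazzi equation $\dv_\gamma K=\de H+\Ric(\nn,\cdot)$, we find
\begin{align*}
\Delta_\gamma\tau&=\textstyle\sum_i\nabla^2\tau(e_i,e_i)+H\nu,\\
e_i(\nu)&=\nabla^2\tau(e_i,\nn)+K(e_i,{\rm D}\tau),\\
\Delta_\gamma\nu&=\nu|K|^2+2\textstyle\sum_{i,j}K_{ij}\nabla^2\tau(e_i,e_j)+H\nabla^2\tau(\nn,\nn)\\
&\quad+\Ric(\nn,{\rm D}\tau)+\de H({\rm D}\tau)+\textstyle\sum_i(\nabla_{e_i}\nabla^2\tau)(e_i,\nn).
\end{align*}
Hence, by Young's inequality,
\begin{equation}\label{three}
\begin{gathered}
|\Delta_\gamma\tau|\leq C\nu^2,\qquad e_1(\nu)=K_{11}|{\rm D}\tau|+O(\nu^2),\\
\nu^{-1}\Delta_\gamma\nu\geq(1-n^{-2})|K|^2-C\nu^2 .
\end{gathered}
\end{equation}

(1) Suppose that $\nu>\nu_0$ at the maximum point. There ${\rm D}\nu=-\nu\varphi'{\rm D}\tau$, so $K_{11}=-\nu\varphi'+O(\nu)$ and
\[
|K|^2\geq K_{11}^2+\frac{(H-K_{11})^2}{n-1}\geq\frac n{n-1}\nu^2\varphi'^2-C\nu^2(1+|\varphi'|).
\]
It follows that
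\begin{align*}
0\geq\Delta_\gamma\big(\log\nu+\varphi(\tau)\big)&=\nu^{-1}\Delta_\gamma\nu+(\varphi''-\varphi'^2)|{\rm D}\tau|^2+\varphi'\Delta_\gamma\tau\\
&\geq\nu^2\Big(\frac{\varphi'^2}{2n}-C(1+|\varphi'|)\Big),
\end{align*}
which is false if $\lambda_0$ is large.

(2) It is enough to show that $\nu\leq\nu_0$ at a maximum point of $\nu e^{\lambda_0|\tau|}$. At an interior point this follows from (1), with $\varphi(\tau)=\pm\lambda_0\tau$. At a boundary point $\tau=0$, so both functions $\nu e^{\pm\lambda_0\tau}$ attain their maximum there. If $\nu>\nu_0$, then $e_1$ is conormal to $\partial\Sigma$, and differentiating both functions inwards gives $\lambda_0|{\rm D}\tau|\leq|e_1(\nu)|/\nu$.

The mean curvature vector $\mathbf H=\sum_{i\geq2}(\nabla_{e_i}e_i)^\perp$ of $\partial\Sigma$ in $M$ is bounded independently of $u$ and $R$, and
\begin{equation}\label{K11}
K_{11}=H+g(\mathbf H,\nn).
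\end{equation}
Thus $K_{11}=O(\nu)$, and \eqref{three} gives $\lambda_0\nu/2\leq C\nu$. This is false if $\lambda_0$ is large.
\end{proof}

In an ergoregion, a uniformly spacelike hypersurface could still become tangent to $X$. The next proposition rules this out.

\begin{prop}\label{compact}
Let $R_1<R\leq\infty$ and let $\Omega\Subset\Omega'$ be relatively open, bounded subsets of $S_R$. Let $u$ be smooth and spacelike on $\Omega'$, with $|u|$, $\de t(\nn)$ and $\|H(u)\|_{C^2}$ bounded by $\Lambda$. Then, over $\Omega$, $\de u$ stays in a compact subset of $\bigcup_x\mathcal C_x$ depending only on $\Omega$, $\Omega'$ and $\Lambda$.
\end{prop}
\begin{proof}
The normal $\nn$ ranges in a compact set of timelike vectors, $N=-g(X,\nn)$, and $\de t-\de u=-\nn^\flat/N$. So we only need a positive lower bound for $N$. Since $X$ is causal and future-directed over $\partial S\cup\Se$, we have $N\geq c_0>0$ on a fixed neighbourhood of this set in $\Omega'$.

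Fix $\Omega\Subset\Omega''\Subset\Omega'$, and consider a point of $\Sigma$ over $\Omega''$ at which $N<c_0$. It lies at a definite distance from $\partial S_R$. Choose local coordinates $(t,y)$ around it, with $y$ constant along $Z$. In these coordinates a piece of $\Sigma$ is a uniformly spacelike graph over a ball of fixed radius. The interior estimates for quasilinear equations \cite[Chapters 6 and 13]{GT} bound this graph in $C^3$ on a smaller ball. As the flow of $X$ preserves the mean curvature,
\[
\Delta_\gamma N=\big(|K|^2+\Ric(\nn,\nn)+\de H(\pi_*\nn)\big)N ,
\]
and the coefficient on the right is bounded. The Harnack inequality and the interior gradient estimate give $|{\rm D}N|\leq CN$ at the given point.

Let $0<c_1\leq\min\{c_0,1/(2\Lambda)\}$. Starting from a point over $\Omega$ at which $N<c_1$, follow the flow of $\beta$ on $\Sigma$ as long as $N<c_1$ and the projection stays in $\Omega''$. Along the flow $\de t(\beta)=1-N\de t(\nn)\geq\frac12$, so this lasts for a time at most $4\Lambda$. The projection has velocity $-N\pi_*\nn=O(c_1)$, so it cannot leave $\Omega''$ if $c_1$ is small. Hence $N$ reaches the value $c_1$. Since $|\beta|^2=g(X,X)+N^2$ is bounded and $|{\rm D}\log N|\leq C$, we obtain $N\geq c_1e^{-C\Lambda}$ at the starting point.
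\end{proof}

\begin{rmk}\label{reg}
Under the conclusion of Proposition~\ref{compact}, equation \eqref{op} is uniformly elliptic. If $H(u)$ is bounded in every $C^k$, then \cite[Chapters 6 and 13]{GT} gives local bounds for all the derivatives of $u$. These hold up to the boundary when $u$ is locally constant on $\partial S_R$.
\end{rmk}

\section{Proofs of the main results}\label{s3}

We begin with the truncated problem
\begin{equation}\label{PR}
H(u)=0\ \text{ in }S_R,\qquad u=-s\ \text{ on }\partial S,\qquad u=0\ \text{ on }\{r=R\}.
\end{equation}
Set $q=n-\frac52$, so that $0<q<n-2$ and $q+1>\alpha$.

\begin{lem}\label{height}
There are constants $C_0,C_1$, independent of $s\geq0$ and $R\geq R_2$, such that every smooth spacelike solution of \eqref{PR} satisfies
\[
-s-T\leq u\leq C_0\ \text{ on }S_{R_1},\qquad |u|\leq\min\{C_0,C_1r^{-q}\}\ \text{ on }\Se\cap S_R .
\]
\end{lem}
\begin{proof}
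Fix a point $y$ with $r(y)=R_1$ and let $m=|u(y)|$. By Lemma~\ref{osc},
\[
-s-T\leq u\leq m+T\ \text{ on }S_{R_1},\qquad m-T\leq|u|\leq m+T\ \text{ on }\{r=R_1\}.
\]
Constants solve the equation in $\Se$, so $|u|\leq m+T$ on $\Se\cap S_R$.

Let $\zeta=\max\{u,-m-T\}$. Then $|\zeta|\leq m+T$, $\zeta=u$ on $\Se\cap S_R$, and $\zeta\leq0$ on $\partial S$. Apply \eqref{green} to $u$ and to the zero function. Since $N>0$ and $H(0)$ has compact support, we get
\[
\int_{S_R}\de\zeta(A(\de u))\,\de\mu\leq0,\qquad\Big|\int_{S_R}\de\zeta(A(0))\,\de\mu\Big|\leq C(m+T).
\]
Almost everywhere $\de\zeta$ equals $\de u$ or $0$. Hence \eqref{coerc} gives
\[
\int_{\Se\cap S_R}|\de u|^2\,\de x\leq C(m+T).
\]
On the other hand, for every unit vector $\vartheta\in\R^n$,
\[
|u(R_1\vartheta)|^2\leq\int_{R_1}^{\infty}r^{1-n}\,\de r\int_{R_1}^R|\de u(r\vartheta)|^2r^{n-1}\,\de r ,
\]
and the first integral is finite because $n\geq3$. Integrating in $\vartheta$ we obtain $(m-T)_+^2\leq C(m+T)$. Thus $m+T$ is bounded by a constant $C_0$.

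Now let $b=C_0(R_3/r)^q$, so that $\Delta b=-\frac q2\,b/r^2$. By \eqref{Q}, if $R_3$ is large, $\pm b$ are spacelike and $H(b)<0<H(-b)$ on $\{r\geq R_3\}$. By comparison, $|u|\leq b$ on $\{R_3\leq r\leq R\}$, and we take $C_1=C_0R_3^q$.
\end{proof}

\begin{prop}\label{exist}
For each $s\geq0$, problem \eqref{P} has a unique spacelike solution $u_s\in C^\infty(\oS)$. It satisfies the bounds of Lemma~\ref{height}, and $u_s=O_\infty(r^{-q})$. Moreover,
\begin{equation}\label{mono}
u_{s'}\leq u_s\leq u_{s'}+s'-s\qquad\text{for }s\leq s'.
\end{equation}
\end{prop}
\begin{proof}
Choose a smooth, compactly supported function $w$, equal to $-s$ on $S_{R_1}$ and with $|\de w|\leq\frac12$ on $\Se$. It is spacelike. Take $R\geq R_2$ beyond its support and consider, for $\theta\in[0,1]$, the problem
\[
H(u)=\theta H(w)\ \text{ in }S_R,\qquad u=w\ \text{ on }\partial S_R .
\]
Let $I$ be the set of those $\theta$ for which it has a smooth spacelike solution. Then $1\in I$. The set $I$ is open by the implicit function theorem, because the linearization of \eqref{op} is elliptic and has no term of order zero.

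Any solution satisfies $|u|\leq2R$ on $\Se\cap S_R$, since $|\de u|\leq2$ there. By Lemma~\ref{osc} it is bounded on $S_R$, uniformly in $\theta$. Lemma~\ref{grad}(2) then bounds $\de(t-w)(\nn)$, and hence $\de t(\nn)$. By Proposition~\ref{compact} and Remark~\ref{reg}, $I$ is closed. So $0\in I$, i.e., \eqref{PR} is solvable.

For fixed $s$, Lemmas~\ref{height} and \ref{grad}(2) bound $|u|$ and $\de t(\nn)$ for the solutions of \eqref{PR}, independently of $R$. Along a sequence $R\to+\infty$ they therefore converge, smoothly on compact subsets of $\oS$, to a spacelike solution $u_s$ of \eqref{P} with the same bounds.

For large $L$, the functions $L^{-1}u_s(Lx)$ solve uniformly elliptic equations on $\{\frac12<r<2\}$, so they are locally bounded in every $C^k$. Since $H(0)=0$ in $\Se$, they also solve linear homogeneous equations with coefficients locally bounded in every $C^k$. The Schauder estimates give $u_s=O_\infty(r^{-q})$. Uniqueness and \eqref{mono} follow from the comparison principle.
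\end{proof}

We now show that the graphs do not become lightlike as their boundary recedes to the past.

\begin{lem}\label{limit}
Let $U$ be a neighbourhood of $\partial S$. On $\oS\setminus U$, the functions $u_s$ and the corresponding functions $\de t(\nn)$ are bounded uniformly for large $s$. As $s\to+\infty$, $u_s$ converges in $C^\infty_{\rm loc}(S)$ to a spacelike function $u_\infty=O_\infty(r^{-q})$, which tends to $-\infty$ at $\partial S$.
\end{lem}
\begin{proof}
We have $u_s\leq C_0$ on $\oS$ and $u_s\geq-C_0$ on $\Se$. By the last part of Lemma~\ref{osc}, there is $k>0$ such that $u_s\geq1-k$ outside $U$, for all $s$.

We use Lemma~\ref{grad} with $w=0$ and $\Lambda=0$, so that $\nu=\de t(\nn)$. Let $\lambda=\max\{2n,\lambda_0(C_0+k)\}$. Then $\varphi(t)=\lambda\log(t+k)$ satisfies the conditions in Lemma~\ref{grad}(1) for $-k<t\leq C_0$. If $s>k$, the function $\nu\,(u_s+k)_+^\lambda$ vanishes near $\partial S$ and tends to $k^\lambda$ at infinity. So either it is bounded by $k^\lambda$, or it has a positive interior maximum, at which $\nu\leq\nu_0$. In both cases
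\[
\nu\leq\nu_0(C_0+k)^\lambda\qquad\text{on }\oS\setminus U .
\]
By \eqref{mono}, Proposition~\ref{compact} and Remark~\ref{reg}, $u_s$ converges in $C^\infty_{\rm loc}(S)$ to a spacelike function $u_\infty$. Its decay follows as in Proposition~\ref{exist}. Finally, $u_\infty\leq u_s$ for all $s$, so $u_\infty\to-\infty$ at $\partial S$.
\end{proof}

Let $N_s$ be the function $N$ associated with $u_s$. The next lemma replaces the vanishing of the lapse on a bifurcation surface.

\begin{lem}\label{flux}
We have $\displaystyle\lim_{s\to+\infty}\int_{\partial S}N_s^2\,\de\sigma=0$.
\end{lem}
\begin{proof}
On $\partial S$ we can write $\de u_s=\ell_s\,\de\rho$. By \eqref{mono}, $u_s+s\geq u_0$, with equality on $\partial S$; hence $\ell_s\geq\ell_0$. By \eqref{op}, the function $\ell\mapsto\de\rho(A(\ell\,\de\rho))$ is increasing, so \eqref{drho} gives $N_s\leq N_0$ on $\partial S$. It is therefore enough to prove that
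\[
a_s:=\int_{\partial S}N_s\,\de\sigma\longrightarrow0 .
\]

Fix $\delta\in(0,1)$. As the horizon is non-rotating, there is a neighbourhood $U\subset S_{R_1}$ of $\partial S$ on which $g(X,X)<\delta$. Let $k$ be such that $u_s\geq-k$ outside $U$, for all $s$. For $s>k$ set
\[
W=\{-s<u_s<-k\}\subset U,\qquad\zeta=\max\big\{\min\{u_s+k,0\},\,k-s\big\}.
\]
Then $\zeta$ vanishes outside $U$, $|\zeta|\leq s-k$, and $\zeta=k-s$ on $\partial S$. Moreover, $\de\zeta=\de u_s$ on $W$ and $\de\zeta=0$ almost everywhere else. Since
\[
\de u_s(A(\de u_s))=\de t(\nn)-N_s^{-1}\geq-N_s^{-1},
\]
formula \eqref{green} bounds $a_s$ in terms of the area of the graph over $W$:
\begin{equation}\label{area}
(s-k)\,a_s\leq\int_WN_s^{-1}\,\de\mu .
\end{equation}

To estimate this area, let $Y=X+\delta Z$. Over $U$ we have $g(Y,Y)\leq g(X,X)-2\delta\leq-\delta$ and $\de t(Y)>0$. So $Y$ is timelike and future-directed, and the reverse Cauchy--Schwarz inequality yields
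\[
\sqrt\delta\,N_s^{-1}\leq-N_s^{-1}g(\nn,Y)=\de t(Y)-\delta\,\de u_s(\pi_*Z).
\]
Integrating over $W$, and then by parts, we obtain
\[
\sqrt\delta\int_WN_s^{-1}\,\de\mu\leq C-\delta\int_{S_{R_1}}\de\zeta(\pi_*Z)\,\de\mu\leq C+C\delta(s-k),
\]
with $C$ independent of $s$ and $\delta$. By \eqref{area}, $\limsup_{s\to+\infty}a_s\leq C\sqrt\delta$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

Let $\mathbf H$ be the mean curvature vector of a cut $\{t\}\times\partial S$. The Killing field $X$ is normal to the cut, so $g(\mathbf H,X)=0$. As $X$ is null, it follows that
\[
\mathbf H=hX
\]
for a smooth function $h$ on $\partial S$, which does not depend on $t$. The following is the identity of Sudarsky and Wald \cite{SW92,SW93}, with the boundary term produced by a cut of the horizon.

\begin{lem}\label{identity}
Assume \eqref{E}. Let $B$ be the pull-back of $F$ to the graph $\Sigma$ of $u_s$, and $|B|^2=B_{ij}B^{ij}$. Then
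\begin{equation}\label{SW}
\int_S\big(|K|^2+|\de\Phi(\nn)|_G^2+f|B|^2\big)\,\de\mu=-\int_{\partial S}hN_s^2\,\de\sigma .
\end{equation}
\end{lem}
\begin{proof}
We omit the index $s$. The Killing equation gives ${\rm D}_i\beta_j+{\rm D}_j\beta_i=-2NK_{ij}$. Since $H=0$, the Codazzi equation yields
\[
\dv_\gamma\big(K(\beta,\cdot)\big)=\Ric(\nn,\beta)-N|K|^2 .
\]
Let $E=F(\nn,\cdot)$. As $\de\Phi(X)=0$, we have $\de\Phi(\beta)=-N\de\Phi(\nn)$, and \eqref{E} gives
\[
\Ric(\nn,\beta)=-N|\de\Phi(\nn)|_G^2+2f\beta^iE^jB_{ij}.
\]
Let $\mathcal P$ be the projection to $\oS$ of the invariant bivector $F^{ab}$. Along $\Sigma$ we have $F^{ab}=B^{ab}-\nn^aE^b+E^a\nn^b$ and $\pi_*\nn=-\beta/N$. Thus $N\mathcal P^{ij}B_{ij}=N|B|^2+2\beta^iE^jB_{ij}$, and
\begin{equation}\label{point}
N\big(|K|^2+|\de\Phi(\nn)|_G^2+f|B|^2\big)=-\dv_\gamma\big(K(\beta,\cdot)\big)+Nf\mathcal P^{ij}B_{ij}.
\end{equation}
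We integrate \eqref{point} over $S_R$ with respect to ${\rm vol}_\gamma=\mu/N$ and let $R\to+\infty$.

Consider the first term on the right. By Proposition~\ref{exist}, $K=O(r^{-1-\alpha})$ and $\beta=O(r^{-\alpha})$. So the contribution of $\{r=R\}$ is $O(R^{n-2-2\alpha})$, which tends to zero. The contribution of $\partial S$ is $\int_{\partial S}K(\beta,e)\,\de\sigma$. By \eqref{beta} and \eqref{K11},
\[
K(\beta,e)=NK(e,e)=Ng(\mathbf H,\nn)=-hN^2 .
\]

It remains to show that the integral of the last term in \eqref{point} tends to zero. Let $\omega$ be the $(n-2)$-form on $\oS$ such that $\Theta\wedge\omega=f\mathcal P^{ij}\Theta_{ij}\,\mu$ for all $2$-forms $\Theta$. By stationarity, the Maxwell equation gives $\dv_\mu(f\mathcal P)=0$, that is, $\de\omega=0$. Since $F$ is exact, $B=\de\xi$ for a $1$-form $\xi$. Hence
\[
\int_{S_R}f\mathcal P^{ij}B_{ij}\,\de\mu=\int_{\partial S_R}\xi\wedge\omega .
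\]

The null second fundamental form of $\HH$ vanishes, because its generator $X$ is Killing. By the Raychaudhuri equation, $\Ric(X,X)=0$ on $\HH$. Then \eqref{E} shows that $(i_XF)^\sharp$ has zero norm there. Being orthogonal to $X$, it is a multiple of $X$. As $\nabla\rho=c_*X$ and $\pi_*X=0$, we get $\mathcal P(\de\rho,\cdot)=0$ on $\partial S$. So the pull-back of $\omega$ to $\partial S$ vanishes.

The sphere $\{r=R\}$ is simply connected and $\omega$ is closed. Therefore the integral of $\xi\wedge\omega$ over the sphere is unchanged if $\xi$ is replaced by any other primitive of the restriction of $B$. By Hodge theory and scaling, there is a primitive whose $L^2$-norm on the sphere is at most $CR$ times that of $B$. Both $B$ and $\omega$ are $O(r^{-1-\alpha})$, so the integral is $O(R^{n-2-2\alpha})$ and tends to zero.
\end{proof}

We are now in a position to prove the results stated in the introduction.

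\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Proposition~\ref{exist} and Lemma~\ref{limit}.

Assume \eqref{E}. By Lemma~\ref{flux}, the right-hand side of \eqref{SW} tends to zero as $s\to+\infty$. The integrand on the left is non-negative and, by Lemma~\ref{limit}, it converges locally uniformly in $S$. Hence $K=0$ and $B=0$ on the graph of $u_\infty$.

On this graph ${\rm D}_i\beta_j+{\rm D}_j\beta_i=-2NK_{ij}=0$, so $\beta$ is a Killing field of $\gamma$. The curvature of $\gamma$ is $O(r^{-2-\alpha})$, and therefore $|{\rm D}^2\beta|\leq Cr^{-2-\alpha}|\beta|$. Moreover, $\beta$ and ${\rm D}\beta$ tend to zero at infinity. Integrating twice along radial lines from infinity gives
\[
\sup_{r\geq R}|\beta|\leq CR^{-\alpha}\sup_{r\geq R}|\beta| .
\]
Thus $\beta=0$ for large $r$. A Killing field vanishing on an open subset of a connected manifold is zero, so $\beta=0$ on $S$.

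We conclude that $X=N\nn$ on the graph, with $N>0$. By invariance, $X=-N^2\nabla\tau$ on the whole of $D$, and the pull-back of $F$ to every level set of $\tau$ vanishes. This gives the stated form of $g$ and $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nohair}]
We use three known facts about the spacetimes in the statement.
\begin{itemize}
\item The set $D\cup\HH$ has the form described in Assumption~\ref{ass}, with $S$ simply connected. This follows from the structure theorem and the smoothness of the horizon \cite[\S4]{CC08}, together with topological censorship \cite{CW94b}.
\item If $X$ is timelike and hypersurface-orthogonal on $D$ and null on $\HH$, then $D$ is a Reissner--Nordstr\"om exterior when $\HH$ is connected, and a Majumdar--Papapetrou exterior otherwise (\cite{CT07}; see also \cite[\S3]{CCH}).
\item If the solution is analytic and $\HH$ is connected and rotating, then $D$ is a Kerr--Newman exterior (\cite{CC08,Co10,CN10}; see also \cite[\S3]{CCH}).
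\end{itemize}

(i) The duality rotations $F\mapsto\cos\theta\,F+\sin\theta\,{*F}$ preserve the Einstein--Maxwell equations and rotate all the vectors $(Q_i,P_i)$ by the same angle. In both cases of the statement we may therefore assume that $F$ has zero flux through each component of $\partial S$. By Stokes' theorem, its flux through $\{r=R\}$ is zero too.

Since $H_2(S_R,\partial S_R;\R)\cong H^1(S_R;\R)=0$, the boundary components generate $H_2(S_R;\R)$. As $M$ deformation retracts onto $\{0\}\times S_R$, the form $F$ is exact. So \eqref{E} holds with $f=1$ and $\Phi$ constant. By Theorem~\ref{main}, $X$ is timelike and hypersurface-orthogonal on $D$, and the second fact above applies.

(ii) If $\HH$ is rotating, we use the third fact. Otherwise, by (i), $D$ is a Reissner--Nordstr\"om exterior, which belongs to the Kerr--Newman family.
\end{proof}

\end{document}
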